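\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathcal U}
\newcommand{\pl}{\partial}

\begin{document}
\title{The existence of Steiner systems with subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A Steiner system S$(t,k,v)$ is a family of $k$-subsets of a $v$-set that covers each $t$-subset exactly once. The subsystem problem asks when an S$(t,k,s)$ is contained in an S$(t,k,v)$. We solve it for all $k>t\ge2$, all $v\ge v_0(k)$ and all $t\le s<v$. Besides the admissibility of $v$, the condition for $k=t+1$ is $v\ge 2s$ if $t$ is odd and $v\ge 2s+1$ if $t$ is even. For $k\ge t+2$ it is $v\ge (k-t+1)(s-t+2)+t-1$, where equality is allowed only if $s$ is an admissible order for an S$(t-2,t-1,s)$. In particular, the conjecture that an SQS$(s)$ embeds in an SQS$(v)$ for every admissible $v\ge 2s$ holds with at most finitely many exceptional pairs $(v,s)$.
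\end{abstract}

\section{Introduction}

Let $k>t\ge 2$ and let $X$ be a set of $v$ points. Its $k$-subsets are called {\it blocks}. A family of blocks is a {\it packing} if no $t$-set lies in two of them, and a {\it Steiner system} S$(t,k,v)$ if each $t$-set lies in exactly one. An S$(3,4,v)$ is written SQS$(v)$. The order $v$ is {\it admissible} if $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\le i<t$.

Let $S\subset X$ have size $s$, where $t\le s<v$. A {\it holey Steiner system} HS$(t,k,v,s)$ with {\it hole} $S$ is a packing that covers precisely the $t$-sets not contained in $S$. A given S$(t,k,s)$ is a subsystem of some S$(t,k,v)$ if and only if an HS$(t,k,v,s)$ exists.

The following conditions are necessary for an HS$(t,k,v,s)$. The bounds in (C2) are due to Kreher and Rees \cite{KR1,KR2}, and the other two conditions come from counting (Lemma \ref{nec}).
\begin{itemize}
\item[(C1)] $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}-\binom{s-i}{t-i}$ for $0\le i<t$, and divides $\binom{v-i}{t-i}$ for $1\le i<t$.
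\item[(C2)] $v\ge\begin{cases}2s&\text{if $k=t+1$ and $t$ is odd,}\\ 2s+1&\text{if $k=t+1$ and $t$ is even,}\\ (k-t+1)(s-t+2)+t-1&\text{if $k\ge t+2$.}\end{cases}$
\item[(C3)] If $k\ge t+2$ and equality holds in (C2), then $t-1-i$ divides $\binom{s-i}{t-2-i}$ for $0\le i\le t-3$.
\end{itemize}

Doyen and Wilson \cite{DW} solved the subsystem problem for $(t,k)=(2,3)$, and Rees and Stinson \cite{RS} for $(2,4)$. For $t=2$ and general $k$, Dukes, Lamken and Ling \cite{DLL} came within a factor $1+\epsilon$ of the bound. For quadruple systems, the sufficiency of $v\ge2s$ is an old conjecture, usually attributed to Hartman (see \cite{GH,HP}); Granville and Hartman \cite{GH} proved it with a larger constant in place of $2$. For $k\ge t+2$ and large $s$, Adamczak, Kreher, Ling and Rees \cite{AKLR} attained (C2), but with an index $\lambda$ depending on the parameters. Small holes are covered by the decomposition theorems of Keevash \cite{K1} and of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. We record the general results for index one.

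\begin{theorem}[\cite{DLL,GKLO,GH,K1}]\label{known}
\begin{enumerate}
\item[(1)] For $\epsilon>0$, an HS$(2,k,v,s)$ exists if {\rm (C1)} holds, $v>(k-1+\epsilon)s$ and $v\ge v_0(k,\epsilon)$.
\item[(2)] For large admissible $s$, an SQS$(s)$ embeds in an SQS$(v)$ for every admissible $v\ge12.54s$.
\item[(3)] There is $\delta=\delta(k)>0$ such that an HS$(t,k,v,s)$ exists if {\rm (C1)} holds, $s\le\delta v$ and $v$ is large.
\end{enumerate}
\end{theorem}

Our aim is to prove that (C1)--(C3) are sufficient for all $t$, $k$ and $s$ once $v\ge v_0(k)$. We give no explicit value of $v_0(k)$, so finitely many pairs $(v,s)$ remain undecided for each $k$.

When $v/s$ is bounded away from $k-t+1$, the result follows quickly from Keevash's theory \cite{K2}, as Dukes and Lamken \cite{DL} remarked for $t=2$. The difficulty lies at and near the bound. There certain kinds of blocks must be rare, they must meet exact degree and parity conditions, and the general theorems do not apply directly.

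Our plan comes from the holey packings with which Bao and Ji \cite{BJ} completed the determination of optimal $(3,4)$-packings. They treat quadruples separately according to the number of hole points. Those with one hole point are taken mostly in mirror-image pairs, so that the remaining triples meeting the hole can be packed by quadruples with two hole points, read from an array of one-factors. Quadruples outside the hole finish the design. We likewise choose the rare blocks first, arranging that what they leave is balanced for the other blocks. Keevash's theorem then takes the place of the array and of the base blocks outside the hole.

Section 2 solves the problem over the reals and over the integers. Section 3 constructs packings in which every $(t-1)$-set has a prescribed degree. Section 4 uses these packings as the rare blocks and proves the main theorem.

\section{Fractional and integral solutions}

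Put $W=X\setminus S$, $w=v-s$ and $a=k-t$, and define $e$ by
\[ w-1=a(s-t+2)+(a+1)e. \]
Condition (C2) implies $e\ge0$. For $a\ge2$, equality in (C2) means $e=0$. We call $S$ and $W$ the {\it parts}. The {\it type} of a set $A$ is $|A\cap S|$. Let $G$ be the family of $t$-sets of type at most $t-1$.

An {\it $m$-weighting} is a real function $f$ on the $m$-subsets of $X$. We also write it as the polynomial $\sum_A f(A)\prod_{x\in A}x$, and we identify a family with its indicator function. The restriction of $f$ to the sets of type $j$ is $f_j$, and $\|\cdot\|$ is the maximum norm. For an $l$-set $F$ put
\[ \pl_lf(F)=\sum_{A\supseteq F}f(A),\qquad f[F]=(\pl_lf_j(F))_j, \]
and write $\pl f=\pl_{m-1}f$. The vector $f[F]$ is the {\it profile} of $f$ at $F$. An HS$(t,k,v,s)$ is thus a nonnegative integral $k$-weighting $z$ with $\pl_tz=G$.

Consider $f=(x_1-x_1')\cdots(x_l-x_l')Y$, where the $2l$ points are distinct and $Y$ is a set of further points. By cancellation, $\pl_{|F|}f(F)=0$ whenever $F$ misses one of the pairs $\{x_m,x_m'\}$. If each pair lies within one part, then even $f[F]=0$ for such $F$. In that case $\prod(x_m-x_m')$ is called an {\it octahedron}, and its $2^l$ monomials are its {\it faces}.

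Let $|F|\le r<k$. If $F$ lies in a block $B$ of type $j$, put $g^r_j(F)=(\pl_rB)[F]$. This vector depends only on $r$, $j$ and the size and type of $F$. Types of blocks that cannot contain $F$ are omitted from all sums and spans at $F$. Every $k$-weighting $z$ satisfies
\begin{equation}\label{prof}
(\pl_rz)[F]=\sum_j z[F]_j\,g_j^r(F).
\end{equation}
So if $\pl_tz=G$ and $z$ uses only types at most $t-1$, then $z[F]$ solves the {\it local system}
\[ \sum_{j\le t-1}N_j\,g^t_j(F)=G[F], \]
which has one equation for each type of $t$-set. At a $(t-1)$-set of type $t-2$ it reads
\begin{equation}\label{top}
N_{t-1}=s-t+2,\qquad aN_{t-1}+(a+1)N_{t-2}=w-1,\qquad\text{so that}\quad N_{t-2}=e.
\end{equation}

\begin{lemma}\label{nec}
If an HS$(t,k,v,s)$ exists, then {\rm (C1)--(C3)} hold.
\end{lemma}

\begin{proof}
Counting the blocks through an $i$-set gives (C1), and (C2) is in \cite{KR1,KR2}. Suppose $e=0$ and $t\ge3$. By (\ref{top}) no block has type $t-2$. Hence the blocks of type $t-1$ through two fixed points of $W$ meet $S$ in the blocks of an S$(t-2,t-1,s)$. This gives (C3).
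\end{proof}

From now on we assume (C1)--(C3), that $v$ is large in terms of $k$, and, by Theorem \ref{known}(3), that $s\ge\delta v$. Both parts then have $\Theta(v)$ points. Implied constants depend only on $k$ and on parameters declared fixed.

The next lemma is a simple case of the description of decomposition lattices in \cite{K2}. For a set $J$ of types, let $L_r(J)$ consist of all $\pl_rz$ with $z$ an integral $k$-weighting using only types in $J$.

\begin{lemma}\label{lat}
An integral $r$-weighting $M$ lies in $L_r(J)$ if and only if, for every $F$ with $|F|\le r$, the profile $M[F]$ is an integer combination of the vectors $g^r_j(F)$, $j\in J$.
\end{lemma}

\begin{proof}
Necessity is (\ref{prof}). For sufficiency we subtract elements of $L_r(J)$ so as to make the profiles vanish on the $l$-sets, for $l=0,1,\dots,r$ in turn. This preserves the hypothesis and ends with $M=0$.

Suppose the profiles vanish on all smaller sets, and consider $F\mapsto M[F]$ on the $l$-sets of one type. Its values lie in the free abelian group generated by the $g_j^r(F)$, $j\in J$. Its sum over the sets $F$ containing an $(l-1)$-set $F'$ is zero, because each entry of the sum is a multiple of the corresponding entry of $M[F']$.

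The integral $l$-weightings of one type that are killed by $\pl$ are generated by octahedra. For one part this is proved in \cite{GLL,GJ}, and for two parts the kernel is the tensor product of the two kernels. So our function is an integer combination of functions $F\mapsto O(F)g_j^r(F)$, with $O$ an octahedron and $j\in J$. Choose a set $Y$ of new points so that $OY$ is a $k$-weighting of type $j$. Then $\pl_r(OY)$ has profile $O(F)g_j^r(F)$ at the faces $F$ of $O$, and profile zero at all other sets of size at most $l$. Subtracting these terms completes the step.
\end{proof}

Let $y$ be the $k$-weighting with constant value $\lambda_j$ on type $j$, where $\lambda_j=0$ for $j\ge t$ and
\begin{equation}\label{frac}
\sum_{l=0}^a\binom{s-i}{l}\binom{w-t+i}{a-l}\lambda_{i+l}=1\qquad(0\le i\le t-1).
\end{equation}
This triangular system has a unique solution, and $\pl_ty=G$. A type $j\in\{0,\dots,t-1\}$ is {\it heavy} unless $j=t-2$, or $a=1$ and $j\equiv t\pmod 2$. It is {\it light} if it is not heavy and $\lambda_j\ne0$. Otherwise it is {\it absent}.

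\begin{lemma}\label{size}
For heavy $j$ we have $\lambda_j=\Theta(v^{-a})$, and for light $j$ we have $\lambda_j=\Theta(ev^{-a-1})$; all these values are positive. An absent type occurs only when equality holds in {\rm (C2)}. It is then unique, and equals $t-2$ if $a\ge2$, and $0$ or $1$ if $a=1$.
\end{lemma}

\begin{proof}
Put $\rho=s/w$, so that $\delta\le\rho\le1/a+o(1)$. By (\ref{frac}), $\lambda_j=a!\,w^{-a}(\varphi_{t-1-j}(\rho)+o(1))$, where $\sum_m\varphi_mx^m=(1-x)^{-1}(1+\rho x)^{-a}$. Thus
\[ \varphi_m=b_0-b_1+\dots+(-1)^mb_m,\qquad b_l=\binom{a+l-1}{l}\rho^l. \]
For $\delta\le\rho\le1/a$ we have $b_l/b_{l-1}=\rho(a+l-1)/l\le1$, strictly so if $a,l\ge2$. Hence $\varphi_m>0$ on this interval if $m$ is even, or if $a\ge2$ and $m\ge3$. Continuity gives the claim for heavy types.

By (\ref{top}), $\lambda_{t-2}=e/\binom{w-1}{a+1}$, which settles the case $a\ge2$. For $a=1$, substitution in (\ref{frac}) shows that $(v-t)\lambda_j=1-(-1)^{t-j}\prod_{i=j}^{t-1}\frac{s-i}{w-t+i}$. When $j\equiv t\pmod 2$ this becomes
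\begin{equation}\label{aone}
(v-t)\lambda_j=1-\prod_{m=0}^{t-1-j}\Bigl(1-\frac{w-s+j-1}{w-1-m}\Bigr).
\end{equation}
By (C2) the integer $w-s+j-1$ is nonnegative, and it vanishes only if $j\le1$ and (C2) is tight. Otherwise it lies between $2e/t$ and $2e=w-s+t-3$.
\end{proof}

In the next two lemmas $F$ has $f_1$ points in $S$ and $f_2$ in $W$, with $|F|\le t$, and $l=t+1-|F|$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(1)] If $f_2\le1$, then $y[F]$ is the only solution of the local system at $F$.
\item[(2)] If $t+1-f_2\le j\le\min(t-1,k-f_2)$, then the vector $\kappa_j$ with entry $(-1)^m\binom lm$ in position $j-m$, $0\le m\le l$, and zeros elsewhere, solves the homogeneous local system.
\item[(3)] If $a=1$ and $f_2\ge2$, every homogeneous solution is a multiple of $\kappa_{t+1-f_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f_1\le i\le\min(t-1,t-f_2)$, the equation of type $i$ determines $N_i$ from the $N_j$ with $j>i$. This proves (1), and shows that the solution space in (3) has dimension at most one.

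For (2), a block $B\supseteq F$ of type $j$ has at least $l$ points $x_1,\dots,x_l$ in $S\setminus F$. In the monomial $B$ replace each $x_m$ by $x_m-x_m'$, with distinct $x_m'\in W\setminus B$. The result has profile $\kappa_j$ at $F$. Its image under $\pl_t$ vanishes at every $t$-set containing $F$, since such a set misses one of the $l$ pairs.
\end{proof}

\begin{lemma}\label{int}
There is an integral $k$-weighting $z$, using only heavy and light types, with $\pl_tz=G$.
\end{lemma}

\begin{proof}
By (C1), $\binom{k-i}{t-i}$ divides every value of $\pl_iG$. By the theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{W}, this implies $G=\pl_tz$ for some integral $z$.

Below, $x_m\in S$ and the $x_m'$ are new points of $W$. A block $x_1\cdots x_{t+1}Y$ can be replaced by blocks of smaller type by subtracting $Y\prod(x_m-x'_m)$. So we may assume that all types are at most $t$. The weights of the blocks through any $t$-subset of $S$ sum to zero. Hence $z_t$ is an integer combination of terms $x_1\cdots x_t(u-u')Y$ with $u$, $u'$ and $Y$ in $W$. Subtracting $(u-u')Y\prod(x_m-x'_m)$ replaces such a term by blocks of smaller type. Thus $z$ may be taken to use only types at most $t-1$, and every local system has an integral solution.

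Suppose that a type $j_0$ is absent. By Lemma \ref{lat} it suffices to find, at each $F$ lying in a block of type $j_0$, an integral solution with $N_{j_0}=0$. If $f_2\le1$, use Lemma \ref{local}(1). If $f_2\ge2$, start from any integral solution and add an integer multiple of a vector $\kappa_j$, as follows.

Let $a\ge2$, so $j_0=t-2$. If $f_2\ge3$, use $\kappa_{t-2}$. If $f_2=2$, then $l=t-1-f_1$ and the equation of type $t-2$ is $lN_{t-1}+N_{t-2}=\binom{s-f_1}{t-2-f_1}$. So $l$ divides $N_{t-2}$ by (C3), and we use $\kappa_{t-1}$.

Let $a=1$. The vector $\kappa_{t+1-f_2}$ has entries $\pm1$ and $\mp l$ in positions $f_1$ and $f_1+1$. This settles the case $f_1=j_0$. In the remaining case $f_1=0$, $j_0=1$ and $w=s$. The equation of type $0$ is $lN_0+N_1=\binom{s-f_2}{t-f_2}$. So $l$ divides $N_1$ by (C1), and the same vector works.
\end{proof}

\begin{theorem}[Beck and Fiala \cite{BF}]\label{bf}
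Given finitely many vectors $u_i$ of $\ell_1$-norm at most $\Delta$ and reals $\alpha_i$, there are integers $n_i$ with $\|\sum_i(n_i-\alpha_i)u_i\|\le2\Delta$.
\end{theorem}

\begin{lemma}\label{flat}
In Lemma \ref{int}, $z$ can be chosen so that $\|z[F]-y[F]\|=O(1)$ whenever $|F|\le t-1$.
\end{lemma}

\begin{proof}
Fix a set $J$ of types. Call a $k$-weighting a {\it trade} if it uses only types in $J$ and is killed by $\pl_t$. We claim that the trades are spanned over $\mathbb R$ by integral trades of $\ell_1$-norm $O(1)$. This is a standard Gr\"obner argument (compare \cite{SS}).

Allow $s$ and $w$ to be arbitrary. Order $X$ linearly with $S$ first, and order the blocks lexicographically. A block of type $j$ cuts $S$ and $W$ into $k+2$ gaps in all, whose sizes form a vector in $\mathbb N^{k+2}$. Call this vector {\it leading} if the block is the first one in the support of some trade. That trade may be taken integral. Inserting new points shows that, for each $j$, the leading vectors form an upward closed set. By Dickson's lemma this set has finitely many minimal elements. Fix an integral trade for each of them. The first block of any nonzero trade is then the first block of an order-preserving copy of one of these fixed trades, and so can be cancelled. Repeating this proves the claim.

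Now let $J$ consist of the heavy and light types, and write $y-z=\sum\alpha_i\zeta_i$ with bounded integral trades $\zeta_i$. Apply Theorem \ref{bf} to the vectors $(\zeta_i[F])_{|F|\le t-1}$, and replace $z$ by $z+\sum n_i\zeta_i$.
\end{proof}

\section{Constructions for packings}

We first state the form of Keevash's theorem that we need. Let $1\le r<q\le k$ and let $J$ be a set of types of $q$-sets. An $r$-set is {\it relevant} if it lies in a $q$-set with type in $J$. A {\it test} is a pair $(P,\U)$, where $P$ is a part and $\U$ is a family of at most $h$ sets of size $r-1$, each of which becomes relevant when a point of $P$ is added. Here $h=h(k)\ge2^k$ is a sufficiently large constant. The {\it points} of the test are those of $P\setminus\bigcup\U$. A {\it clique} of an $r$-weighting $M$ is a $q$-set with type in $J$ such that $M$ is positive on all its $r$-subsets.

\begin{theorem}[Keevash \cite{K2}]\label{kee}
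For every fixed $\eta>0$ there is $c>0$ such that the following holds for large $v$. Let $M$ be a nonnegative integral $r$-weighting satisfying these conditions.
\begin{itemize}
\item[\rm(K1)] $M=\pl_rz$ for an integral $q$-weighting $z$ using only types in $J$.
\item[\rm(K2)] $\pl_rf=(1\pm c)M$ for a $q$-weighting $f$ with values in $[\eta v^{r-q},\eta^{-1}v^{r-q}]$ on the cliques and zero elsewhere.
\item[\rm(K3)] Every test $(P,\U)$ has at least $\eta v$ points $x$ with $M(U\cup\{x\})>0$ for all $U\in\U$.
\end{itemize}
Let $Z$ be a family of $(r+1)$-sets with $\|\pl Z\|\le cv$. Then $M=\pl_rR$ for a multiset $R$ of cliques, none of which contains a member of $Z$.
\end{theorem}

This is a special case of \cite[Theorem 3.1]{K2}, obtained as follows; a similar specialization is set out in \cite{WLS}. Take $q$ labels for each part, and let $\Sigma$ be the group preserving the two classes of labels. Let $\Phi$ be the complex of part-respecting injections whose images contain no member of $Z$. For each $j\in J$ take a copy of $\Sigma^\le$ and a $q$-set $B_j$ of labels of type $j$. Put $\gamma_\theta=1$ if the image of $\theta$ lies in $B_j$, and $\gamma_\theta=0$ otherwise. Each orbit carries at most one nonzero atom, so $\gamma$ is elementary.

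Extendability follows from (K3) by embedding one point at a time, since $Z$ excludes $O(cv)$ points at each step. Regularity follows by sharing $f(B)$ equally among the labelled copies of $B$, since discarding the cliques that contain a member of $Z$ changes $\pl_rf$ by $O(c/\eta)$. Finally, $z$ in (K1) can be made to avoid $Z$. Indeed, suppose that it uses $x_1\cdots x_{r+1}Y$ with $\{x_1,\dots,x_{r+1}\}\in Z$. Greedily choose new points $x'_m$, in the same parts as the $x_m$, that create no further member of $Z$. Subtracting a multiple of $Y\prod(x_m-x_m')$ replaces this $q$-set by $q$-sets containing fewer members of $Z$, and we repeat.

The next three lemmas show that small errors in degrees can be repaired by changing few sets. In them $1\le r<k$.

\begin{lemma}\label{real}
For every $r$-weighting $D$ of a single type there is a real $r$-weighting $D^*$ of that type with $\pl D^*=\pl D$ and $\|D^*\|=O(\|\pl D\|/v)$.
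\end{lemma}

\begin{proof}
First work with $m$-sets in one part, where $1\le m\le r$. Let $U$ be an $(m-1)$-set and $Y$ a disjoint $m$-set. The inclusion matrix of $(m-1)$-subsets against $m$-subsets of $U\cup Y$ is square and nonsingular \cite{Go}. So some bounded $m$-weighting on $U\cup Y$ is mapped by $\pl$ to $U$. Let $E(U)$ be its average over all $Y$, and extend $E$ linearly. Then $\pl E=1$. The value of $E(U)$ at $T$ is $O(v^{-|T\setminus U|})$, and there are $O(v^{l-1})$ sets $U$ with $|T\setminus U|=l$. Hence $\|Ef\|=O(\|f\|/v)$.

If the sets of the given type lie in one part, take $D^*=E\pl D$. Otherwise $D$ lies in a tensor product, on whose two factors we have operators $\pl_S,E_S$ and $\pl_W,E_W$. Take
\[ D^*=D-(1-E_S\pl_S)(1-E_W\pl_W)D=E_S\pl_SD+E_W\pl_WD-E_SE_W\pl_S\pl_WD. \]
The first expression gives $\pl D^*=\pl D$. The second gives the bound, since $\|\pl_S\pl_WD\|\le v\|\pl D\|$.
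\end{proof}

\begin{lemma}\label{bdd}
Let $D$ be an integral $r$-weighting of a single type with $\|\pl D\|\le K$, where $K$ is a positive integer. Then there is an integral $D'$ of that type with $\pl D'=\pl D$ and $\|\pl|D'|\|=O(K)$.
\end{lemma}

\begin{proof}
For $r=1$, put the whole weight on one point. Let $r\ge2$. By Theorem \ref{bf} there are integral weightings $D^b$ of the given type with $\|\pl(D^b-bD/K)\|\le2r$, where $D^0=0$ and $D^K=D$. Treating the differences $D^b-D^{b-1}$ separately, we may assume $K\le4r+1$.

Let $f_0$ have the constant value $K_0/v$ on the given type, where $K_0=K_0(k)$ is large. Theorem \ref{bf} gives an integral $Q_0$ of that type with $\|\pl(Q_0-f_0)\|\le2r$. Put $Q_1=Q_0+D$. Lemma \ref{real}, applied to $Q_i-f_0$, shows that $\pl Q_i=\pl f$ for some $f$ with all values in $[K_0/(2v),2K_0/v]$ on that type. In particular $\pl Q_i$ is positive on all relevant $(r-1)$-sets. Theorem \ref{kee}, with $(r,r-1)$ in place of $(q,r)$, gives nonnegative integral $R_i$ with $\pl R_i=\pl Q_i=O(1)$. Take $D'=R_1-R_0$.
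\end{proof}

Let $\Gamma^+$ and $\Gamma^-$ be families of $r$-sets of type $i$. Consider a part $P$, at most $2^r$ distinct $(r-1)$-sets $U$ that acquire type $i$ when a point of $P$ is added, and a sign $\sigma(U)$ for each of them. The pair $(\Gamma^+,\Gamma^-)$ is {\it $\gamma$-rich} if, for every such choice, at least $\gamma v$ points $x\in P$ satisfy $U\cup\{x\}\in\Gamma^{\sigma(U)}$ for all these $U$.

\begin{lemma}\label{corr}
Fix $\gamma>0$ and let $(\Gamma^+,\Gamma^-)$ be $\gamma$-rich. Let $D$ be an integral $r$-weighting of type $i$ with $\|\pl D\|\le v^{2/3}$. For large $v$ there is a weighting $D'$ with values in $\{0,1,-1\}$ such that $\pl D'=\pl D$ and $\|\pl|D'|\|\le v^{3/4}$, and such that $D'$ equals $1$ only on $\Gamma^+$ and $-1$ only on $\Gamma^-$.
\end{lemma}

\begin{proof}
By Lemma \ref{bdd} we may take $D$ to be the sum of a list of signed $r$-sets, with each $(r-1)$-set in $O(v^{2/3})$ of them. We process the list in order, replacing $\pm T=\pm x_1\cdots x_r$ by
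\[ \pm\Bigl(T-\prod_{m=1}^r(x_m-x_m')\Bigr), \]
where the product is an octahedron. This does not change $\pl D$.

Choose $x_1',\dots,x_r'$ one at a time, uniformly at random subject to two requirements: each new face lies in the family $\Gamma^\pm$ matching its sign, and it has not been used as a new face before. Stop if some $(r-1)$-set lies in more than $v^{3/4}$ new faces. Until then, richness leaves at least $\gamma v/2$ choices at each step.

Fix an $(r-1)$-set $U$. Given the earlier octahedra, the one at $T$ contains $U$ with probability $O(v^{-|U\setminus T|})$, and at most two of its faces contain $U$. The list has $O(v^{l+2/3})$ members with $|U\setminus T|=l$. So these bounds on the conditional probabilities sum to $O(v^{2/3})$. By domination by independent trials and Chernoff's inequality, $U$ stops the process with probability at most $\exp(-\Omega(v^{3/4}))$. A union bound over $U$ finishes the proof.
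\end{proof}

For the rest of the paper $r=t-1$. Fix a type $j$ of blocks, and define relevant $r$-sets and tests with $q=k$ and $J=\{j\}$. Let $p$ be the image under $\pl_r$ of a positive constant weighting of the blocks of type $j$. An $r$-weighting $M$ is {\it $(c,p)$-typical} if it vanishes off the relevant sets and, for every test $(P,\U)$,
\[ \sum_x\prod_{U\in\U}M(U\cup\{x\})=(1\pm c)\sum_x\prod_{U\in\U}p(U\cup\{x\}), \]
where $x$ runs over the points of the test.

We shall use Hoeffding's inequality in the following form: with probability $1-o(1)$, each of polynomially many sums of at most $v$ independent bounded variables is within $v^{0.6}$ of its mean. The sets $U\cup\{x\}$ in a test are all distinct, so this applies to the sums above when the values of $M$ are independent and bounded.

\begin{construction}\label{pack}
For every $\eta>0$ there is $c>0$ such that the following holds for each fixed positive integer $C$ and large $v$. Suppose that $M\in L_r(\{j\})$, that $0\le M\le C/2$, and that $M/C$ is $(c,p)$-typical, where $\eta\le p\le1$ on the relevant sets. Let $Z$ be a family of $t$-sets with $\|\pl Z\|\le cv$. Then there is a packing $R$ of blocks of type $j$ with $\pl_rR=M$ that covers no member of $Z$.
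\end{construction}

\begin{proof}
Independently for each $r$-set $T$, choose a uniformly random set of $M(T)$ colours from $\{1,\dots,C\}$. Let $A^b$ be the family of sets that receive colour $b$. Then $T\in A^b$ with probability $M(T)/C$, and for $b'\ne b$ we have $T\in A^b\setminus A^{b'}$ with probability at least $M(T)/(2C)$. So we may assume the following, for some fixed $\gamma>0$.
\begin{itemize}
\item[(i)] Each $A^b$ is $(2c,p)$-typical.
\item[(ii)] For $b<C$, the pair $(A^{b+1}\setminus A^b,\,A^b\setminus A^{b+1})$ is $2\gamma$-rich on each relevant type.
\item[(iii)] $\|\pl(A^1+\dots+A^b-bM/C)_i\|\le v^{0.6}$ for all $b$ and all types $i$.
\end{itemize}

Write $M=\pl_r\zeta$ with $\zeta$ integral of type $j$. For $1\le b<C$, Theorem \ref{bf} gives an integral $\zeta^b$ of type $j$ with $\|\pl_{r-1}(\zeta^b-b\zeta/C)\|=O(1)$. By (\ref{prof}) and (iii), the restriction of $\pl_r\zeta^b-(A^1+\dots+A^b)$ to each relevant type satisfies the hypothesis of Lemma \ref{corr}. Apply that lemma to these restrictions one after another, using the pairs in (ii) with the sets already used deleted. The pairs remain $\gamma$-rich. Summing over types, we obtain $D^1,\dots,D^{C-1}$ with disjoint supports. Put $D^0=D^C=0$ and
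\[ M^b=A^b+D^b-D^{b-1}. \]
Each change moves one set between $A^b$ and $A^{b+1}$. So the $M^b$ have values in $\{0,1\}$, have sum $M$, and are $(3c,p)$-typical. For $b<C$, the sum $M^1+\dots+M^b$ vanishes off the relevant sets and has the same profiles as $\pl_r\zeta^b$ at all sets of size less than $r$. It lies in $L_r(\{j\})$ by Lemma \ref{lat}. Hence every $M^b$ satisfies (K1).

Typicality gives (K3). For (K2), let $\theta$ be the constant weight defining $p$, and give each clique $B$ of $M^b$ the weight $\theta/\prod_Tp(T)$, the product being over the $r$-subsets of $B$. Counting the cliques through $T\in M^b$ one point at a time shows that their total weight is $1\pm O(c)$. None of the constants here depends on $C$.

For $c$ small in terms of $\eta$ and $k$, apply Theorem \ref{kee} to $M^1,\dots,M^C$ in turn, each time adding to $Z$ the $t$-sets covered so far. This increases $\|\pl Z\|$ by at most $kC$. Two blocks from the same $M^b$ share no $r$-set, and two blocks from different ones share no $t$-set. So together they form the required packing.
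\end{proof}

\section{Existence of holey Steiner systems}

We divide the proof according to the size of $e$. Throughout, $z$ is the weighting given by Lemma \ref{flat}.

\begin{lemma}\label{far}
For each fixed $\epsilon>0$ and large $v$, there is an HS$(t,k,v,s)$ if $e\ge\epsilon v$.
\end{lemma}

\begin{proof}
Here (C2) is not tight, so $\lambda_j=\Theta(v^{-a})$ for all $j\le t-1$ by Lemma \ref{size}. Apply Theorem \ref{kee} to the $t$-weighting $G$ with $J=\{0,\dots,t-1\}$. The weightings $z$ and $y$ give (K1) and (K2). Condition (K3) holds because $G$ contains every relevant $t$-set.
\end{proof}

For smaller $e$, it is enough to find the light blocks.

\begin{construction}\label{fill}
There is $\epsilon_1=\epsilon_1(k)>0$ with the following property. Let $e\le\epsilon_1v$, and let $R$ be a packing of blocks of light types with $\|\pl_rR\|\le\epsilon_1v$. Suppose that at each $F$ with $|F|\le r$ the local system has an integral solution that agrees with $R[F]$ in all positions that are not heavy. Then $R$ extends to an HS$(t,k,v,s)$.
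\end{construction}

\begin{proof}
Apply Theorem \ref{kee} to the family $G'=G-\pl_tR$, with $J$ the set of heavy types. The type $t-1$ is heavy, and so is at least one of any two consecutive types up to $t-1$. Hence the relevant $t$-sets are exactly those of $G$, and the condition of Lemma \ref{lat} holds at $t$-sets. It holds at smaller sets by hypothesis. This gives (K1).

Each $(t-1)$-set lies in at most $k\epsilon_1v$ members of $G\setminus G'$. This gives (K3). It also shows that each member of $G'$ lies in $O(\epsilon_1v^a)$ heavy blocks that are not cliques. By Lemma \ref{size}, the light blocks contribute $O(e/v)$ to each value of $\pl_ty$. So the restriction $f$ of $y$ to the cliques satisfies $\pl_tf=(1\pm O(\epsilon_1))G'$. The bounds on its values do not depend on $\epsilon_1$, so (K2) holds if $\epsilon_1$ is small.
\end{proof}

For light $j$ put $\mu_j=\pl_ry_j$. By Lemma \ref{size} there is $\beta=\beta(k)\in(0,1)$ such that
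\begin{equation}\label{mu}
\beta e\le\mu_j(T)\le e/\beta\quad\text{whenever $T$ lies in a block of type $j$.}
\end{equation}

\begin{lemma}\label{mid}
There are $e_0$ and $\epsilon>0$, depending only on $k$, such that an HS$(t,k,v,s)$ exists if $e_0\le e\le\epsilon v$.
\end{lemma}

\begin{proof}
Take $c$ from Construction \ref{pack} with $\eta=\beta^2/9$. Let $e_0$ be large in terms of $k$ and $c$, and put $m=\lfloor e/e_0\rfloor$ and $C=\lceil8e_0/\beta\rceil$.

For each light $j$, round the weightings $bz_j/m$, $0<b<m$, by Theorem \ref{bf} and take consecutive differences. In view of Lemma \ref{flat}, this writes $z_j$ as a sum of $m$ integral weightings $\zeta$ of type $j$, each with $\|\pl_r\zeta-\mu_j/m\|=O(1)$. The implied constant does not depend on $e_0$. Put $p=\mu_j/(mC)$. By (\ref{mu}), $\eta\le p\le1/4$ on the relevant sets, and $\pl_r\zeta/C=(1\pm O(1/e_0))p$. So each $M=\pl_r\zeta$ satisfies the hypotheses of Construction \ref{pack}.

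Apply that construction to all these $M$, for all light $j$, one after another, taking $Z$ to be the family of $t$-sets already covered. Throughout, $\|\pl Z\|=O(e)\le cv$ if $\epsilon$ is small. We obtain a packing $R$ with $\pl_rR_j=\pl_rz_j$ for every light $j$. Hence $R[F]$ agrees with $z[F]$ outside the heavy positions whenever $|F|\le r$. Since $\|\pl_rR\|=O(e)$, Construction \ref{fill} applies for small $\epsilon$.
\end{proof}

When $e$ is bounded, $\pl_rz_j$ may have negative values. We then choose the degrees of the $r$-sets afresh.

\begin{lemma}\label{near}
There is an HS$(t,k,v,s)$ if $0\le e<e_0$.
\end{lemma}

\begin{proof}
The number $e$ is an integer, by (\ref{top}) applied to $z$. If $e=0$ there are no light types, and Construction \ref{fill} applies with $R$ empty. So let $e\ge1$.

For an $r$-set $T$ of type $i$, let $\mu(T)$ and $\nu(T)$ be the restrictions of $y[T]$ and $z[T]$ to the light positions. We claim that there is an integral homogeneous solution at $T$, depending only on $i$ and zero in any absent position, whose restriction $d$ to the light positions satisfies one of the following.
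\begin{itemize}
\item[(a)] $d=0$ and $\nu(T)=\mu(T)$.
\item[(b)] $d\neq0$ has entry $1$ at each light type of block containing $T$, and $\nu(T)-\mu(T)\in\mathbb Rd$.
\item[(c)] The only light type of block containing $T$ is $i+1$, the entry of $d$ there is $2$, and $\mu_{i+1}(T)\ge1+1/(2a)$.
\end{itemize}
If $T$ lies in no light block, then (a) holds. It also holds if $i\ge t-2$, by Lemma \ref{local}(1). So suppose that $T$ lies in a light block and $i\le t-3$. The vectors $\kappa_j$ at $T$ have nonzero entries $1,-2,1$.

Let $a\ge2$. No type is absent, and the only light type is $t-2$. If $i\le t-4$, then $\kappa_{t-2}$ gives (b). If $i=t-3$, then $-\kappa_{t-1}$ gives (c), because
\[ \mu_{t-2}(T)=\frac{e(a+1)(s-t+3)}{w-1}=e\Bigl(1+\frac1a\Bigr)+o(1). \]

Let $a=1$. The blocks containing $T$ have types $i$, $i+1$ and $i+2$, and $z[T]-y[T]$ is a multiple of $\kappa_{i+2}$ by Lemma \ref{local}(3). If one of these types is absent, the multiple is zero and (a) holds. If $i$ and $i+2$ are light, then $\kappa_{i+2}$ gives (b). Otherwise $i+1$ is light, and (\ref{aone}) yields
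\[ \mu_{i+1}(T)=\tfrac12(t-1-i)(w-s+i)+o(1). \]
By (C1), $w$ is even and $s\equiv t-1\equiv i\pmod2$. So both factors are positive even integers, and $-\kappa_{i+2}$ gives (c). This proves the claim.

In cases (b) and (c), let $\nu^0(T)$ be the least nonnegative vector in $\nu(T)+\mathbb Zd$, and write
\[ \nu(T)=\nu^0(T)+n(T)d,\qquad \mu(T)=\nu^0(T)+\bar\xi(T)d, \]
where $n(T)$ is an integer. In case (b) some entry of $\nu^0(T)$ on the support of $d$ is zero, so $\bar\xi(T)\ge\beta$ by (\ref{mu}). In case (c) the entry of $\nu^0(T)$ is $0$ or $1$, so $\bar\xi(T)\ge1/(4a)$. In both cases $\bar\xi(T)$ and $\nu^0(T)$ are bounded.

Put $\theta=\min(\beta,1/(4a))$ and define independent random variables $\xi(T)$ as follows. With probability $\theta$ let $\xi(T)=1$. Otherwise round $(\bar\xi(T)-\theta)/(1-\theta)$ to an adjacent integer without bias. Thus $\xi(T)$ is a bounded nonnegative integer with mean $\bar\xi(T)$. In case (a) put $\nu^0=\nu$ and $n=\bar\xi=\xi=0$.

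Let $C$ be a large constant. By Hoeffding's inequality we may assume the following, for some fixed $\gamma>0$.
\begin{itemize}
\item[(i)] For each light $j$, the weighting $T\mapsto(\nu^0(T)+\xi(T)d)_j/C$ is $(o(1),\mu_j/C)$-typical.
\item[(ii)] On each type falling under (b) or (c), the pair $(\Gamma,\Gamma)$ with $\Gamma=\{T:\xi(T)=1\}$ is $\gamma$-rich.
\item[(iii)] $\|\pl(\xi-\bar\xi)_i\|\le v^{0.6}$ for every type $i$.
\end{itemize}

Take a type $i$ under (b) or (c), and a position $j$ with $d_j\ne0$. On type $i$ we have $d_j(n-\bar\xi)=\pl_r(z_j-y_j)$. So $\|\pl(n-\bar\xi)_i\|=O(1)$ by (\ref{prof}) and Lemma \ref{flat}. By (ii) and (iii) we can apply Lemma \ref{corr} to $(n-\xi)_i$. Add the resulting weightings, one for each such type, to $\xi$. This gives a nonnegative integral $\xi'$ with $\pl\xi'_i=\pl n_i$ for all $i$. For light $j$ define
\[ M^j(T)=(\nu^0(T)+\xi'(T)d)_j. \]
Then $0\le M^j\le C/2$, and $M^j/C$ is still $(o(1),\mu_j/C)$-typical. Moreover $M^j$ has the same profiles as $\pl_rz_j$ at all sets of size less than $r$, so $M^j\in L_r(\{j\})$ by Lemma \ref{lat}.

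Apply Construction \ref{pack} to the $M^j$ in turn, avoiding the $t$-sets already covered. We obtain a packing $R$ with $\pl_rR_j=M^j$ for every light $j$. For $|F|<r$, the profile $R[F]$ agrees with $z[F]$ outside the heavy positions. For $|F|=r$, the same is true after adding to $z[F]$ an integer multiple of the homogeneous solution in the claim. Since $\|\pl_rR\|=O(1)$, Construction \ref{fill} completes the proof.
\end{proof}

Theorem \ref{known}(3) and Lemmas \ref{far}, \ref{mid} and \ref{near} cover all values of $s$. Together with Lemma \ref{nec} they give our main theorem.

\begin{theorem}\label{main}
Let $k>t\ge2$. There is $v_0=v_0(k)$ such that, for all $v\ge v_0$ and $t\le s<v$, an HS$(t,k,v,s)$ exists if and only if {\rm (C1)}, {\rm (C2)} and {\rm (C3)} hold. Consequently, for such $v$ and $s$, an S$(t,k,s)$ is a subsystem of some S$(t,k,v)$ if and only if $v$ is admissible and {\rm (C2)} and {\rm (C3)} hold.
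\end{theorem}

Condition (C3) cannot be dropped. For $(t,k)=(3,5)$ and $s\equiv17,41\pmod{60}$, both $s$ and $v=3s-1$ are admissible and (C2) holds with equality. Yet there is no embedding, because $s$ is odd. For quadruple systems (C3) is vacuous.

\begin{corollary}
For all but finitely many pairs $(v,s)$ with $v,s\equiv2,4\pmod6$ and $v\ge2s\ge8$, every SQS$(s)$ is a subsystem of an SQS$(v)$.
\end{corollary}

\end{document}
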